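\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}({\bf m})}
\newcommand{\sig}{{\boldsymbol \sigma}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Multispecies TASEP and the signature rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}

We give a short, self-contained proof of the formula of Kuniba, Maruyama
and Okado expressing the steady state of the $n$-species totally
asymmetric simple exclusion process (TASEP) on a ring as a trace of corner
transfer matrices of the $q=0$-oscillator valued five-vertex model.
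It rests on one local fact: two consecutive layers of a vertex respect the
matching of parentheses. Summing over the unmatched parentheses makes the
stationarity equation telescope. The same argument proves the
Ferrari--Martin theorem and the hat relation. Neither the Yang--Baxter
equation nor the tetrahedron equation is used.

\section{Introduction}

This paper concerns the $n$-species totally asymmetric simple exclusion
process ($n$-TASEP) on the ring $\Z_L$. Every site holds a number from
$\{0,\ldots,n\}$, and two neighbors change places at rate one whenever the
left one is larger. Ferrari and Martin \cite{FM} showed that the steady
state weight $\mathbb{P}(\sig)$ of a configuration $\sig$ is the number of
multiline states projecting to it. Kuniba, Maruyama and Okado \cite{KMO1}
expressed the projection through the combinatorial $R$ and obtained
\begin{equation}\label{main}
\mathbb{P}(\sigma_1,\ldots,\sigma_L)=\Tr(X_{\sigma_1}\cdots X_{\sigma_L}),
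\end{equation}
where $X_i$ is a corner transfer matrix of an oscillator valued five-vertex
model.

The proof in \cite{KMO1} combines the theorem of \cite{FM}, the
Yang--Baxter equation, and a factorization of the quantum $R$ matrix which
comes from the tetrahedron equation \cite{KOS}. A second proof \cite{KMO2}
establishes the hat relation by deforming the model to generic $q$ and
deriving bilinear relations among layer transfer matrices from the
tetrahedron equation. For the different operators of the partially
asymmetric process there is a proof by induction on $n$, based on a
Yang--Baxter equation \cite{KOSc}.

Our proof of (\ref{main}) needs none of these results. We read two adjacent
columns of a multiline state as a word in parentheses, and group together
the words that differ only in their unmatched parentheses. Such a group is
called a string. Every vertex sends strings to strings
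(Lemma \ref{le:string}). On a string, the local Markov matrix therefore has
the same total effect as the difference of the two column sums
(Lemma \ref{le:sum}), and these differences cancel around the ring. The
argument does not depend on how the vertices are arranged, so it covers the
corner transfer matrix and the Ferrari--Martin algorithm at once.

Several ingredients are known. The matching of parentheses is the signature
rule \cite{LS,KN}. That $R$ sends strings to strings is its defining
property in crystal theory \cite{NY}, and Lemma \ref{le:string} is a local
form of the commutativity of row and column crystal operators on binary
matrices \cite{DK,vL}. The reading of the Fock space as a queue length is
from \cite{EFM}, and cancellation around the lattice is the mechanism of the
matrix ansatz \cite{DEHP}. The closest works are that of Mandelshtam,
Niergarth and Singh \cite{MNS}, who study how crystal operators change the
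projection of a multiline state, and that of Mandelshtam and
Valencia-Porras \cite{MV}, who use crystals to build a Markov chain on
multiline states projecting to the TASEP. Our contribution is the direct
summation along a string, which replaces such an auxiliary chain, and its
use one vertex at a time, which gives (\ref{main}) and the hat relation.

Section \ref{sec:v} collects the facts about a single vertex. Section
\ref{sec:t} proves a criterion for stationarity and applies it to the
Ferrari--Martin algorithm. Section \ref{sec:m} defines $X_i$ and proves
(\ref{main}). Section \ref{sec:d} contains a summary and the hat relation.

\section{Background facts from the five-vertex model}\label{sec:v}

\subsection{The vertex as a deterministic map}

Let $F=\bigoplus_{u\ge0}\C|u\rangle$, put $|-1\rangle=0$, and define
\[
{\bf a}^\pm|u\rangle=|u\pm1\rangle,\qquad
{\bf k}|u\rangle=\delta_{u,0}|u\rangle .
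\]
Then
\begin{equation}\label{rel}
{\bf a}^-{\bf a}^+=1,\qquad {\bf k}\,{\bf a}^+=0,\qquad
{\bf a}^-{\bf k}=0,\qquad {\bf k}^2={\bf k}.
\end{equation}
A vertex has incoming edges $i$ (left) and $j$ (bottom) and outgoing edges
$b$ (top) and $a$ (right), all with values in $\{0,1\}$. We write it as
$ij\to ba$. Its weight $\LL^{a,b}_{i,j}$ is zero except in five cases:
\begin{equation}\label{5v}
\begin{array}{c|ccccc}
ij\to ba&00\to00&11\to11&10\to10&01\to01&01\to10\\ \hline
\LL^{a,b}_{i,j}&1&1&{\bf a}^+&{\bf a}^-&{\bf k}
\end{array}
\end{equation}
Given $i,j,u$, exactly one pair $(a,b)$ has
$\LL^{a,b}_{i,j}|u\rangle\neq0$. For this pair the result is $|u'\rangle$,
where
\begin{equation}\label{rule}
a=\min(j,u+i),\qquad b=i+j-a,\qquad u'=u+i-a=\max(u+i-j,0).
\end{equation}

\subsection{Periodic runs and combinatorial $R$}\label{ss:R}

For ${\bf i}\in\{0,1\}^L$ put $|{\bf i}|=i_1+\cdots+i_L$, and let
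$B^l=\{{\bf i}\in\{0,1\}^L\mid |{\bf i}|=l\}$. Given
${\bf i},{\bf j}\in\{0,1\}^L$ and an initial value $u$, apply (\ref{rule})
to $(i_k,j_k)$ for $k=L,L-1,\ldots,1$, passing $u'$ on to the next step.
This \emph{run} produces outputs ${\bf a},{\bf b}\in\{0,1\}^L$. We call it
\emph{periodic} if it ends with its initial value. A periodic run is a
solution of (\ref{rule}) all around $\Z_L$, so it may be started at any site.

\begin{lemma}\label{le:per}
{\rm (i)} In a periodic run, $|{\bf a}|=|{\bf i}|$ and $|{\bf b}|=|{\bf j}|$.

{\rm (ii)} If $|{\bf i}|<|{\bf j}|$, there is exactly one periodic run.
\end{lemma}

\begin{proof}
A run changes $u$ by $|{\bf i}|-|{\bf a}|=|{\bf b}|-|{\bf j}|$, which gives
(i). The composition of the maps $u\mapsto\max(u+i_k-j_k,0)$ has the form
$u\mapsto\max(u+|{\bf i}|-|{\bf j}|,c)$ with a constant $c\ge0$. If
$|{\bf i}|<|{\bf j}|$, its only fixed point is $c$.
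\end{proof}

For $l<l'$ the periodic run thus defines a map
\[
R:B^l\otimes B^{l'}\to B^{l'}\otimes B^l,\qquad
{\bf i}\otimes{\bf j}\mapsto{\bf b}\otimes{\bf a},
\]
where $\otimes$ denotes the product of sets.

This is the combinatorial $R$ used in \cite{KMO1}, which is computed by the
following \emph{NY-rule} \cite{NY}. Call the $1$'s dots. Take the dots of
${\bf i}$ in any order. From each draw a line cyclically to the left,
starting at its own site, to the first dot of ${\bf j}$ not yet joined. Then
${\bf a}$ consists of the joined dots of ${\bf j}$, and
${\bf b}={\bf i}+{\bf j}-{\bf a}$.

To see that the two descriptions agree, let $u_k$ be the number of lines
passing from site $k+1$ to site $k$. There are $u_k+i_k$ lines at site $k$,
and a dot of ${\bf j}$ at that site gets joined exactly when this number is
positive. Hence $a_k=\min(j_k,u_k+i_k)$ and $u_{k-1}=u_k+i_k-a_k$. So the
NY-rule yields the periodic run, whatever order is chosen.

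\subsection{Two layers and the signature rule}

We record the states of an edge at two consecutive sites $k,k+1$ by one
letter:
\[
+=(1,0),\qquad -=(0,1),\qquad \circ=(0,0),\qquad \bullet=(1,1).
\]
The first two letters are \emph{signs} and the other two are \emph{neutral}.
The \emph{double vertex} $IJ\to BA$, where $I=(i,i')$ and so on, has the
weight $\LL^{a,b}_{i,j}\LL^{a',b'}_{i',j'}$. It performs two steps of a run,
first at site $k+1$ and then at site $k$. By (\ref{5v}) and (\ref{rel}), the
sixteen inputs have the following outputs of nonzero weight. Here $\epsilon$
is either sign, and the weights are in brackets.
\begin{equation}\label{table}
\begin{array}{c|c|l}
\text{type}&IJ&BA\\ \hline
\mathrm{I}&\epsilon\,\circ,\quad \bullet\,\epsilon&IJ\ [{\bf a}^+]\\
&\circ\,\epsilon,\quad \epsilon\,\bullet&IJ\ [{\bf a}^-],\quad JI\ [{\bf k}]\\
\hline
\mathrm{II}&{+}{+},\quad{-}{+},\quad{-}{-}&IJ\ [1]\\ \hline
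\mathrm{III}&{\circ}{\circ},\quad{\bullet}{\bullet}&IJ\ [1]\\
&{\bullet}{\circ}&{\bullet}{\circ}\ [({\bf a}^+)^2]\\
&{\circ}{\bullet}&{\circ}{\bullet}\ [({\bf a}^-)^2],\quad
 {+}{-}\ [{\bf k}\,{\bf a}^-],\quad{\bullet}{\circ}\ [{\bf k}]\\
&{+}{-}&{+}{-}\ [{\bf a}^+{\bf a}^-],\quad
 {\bullet}{\circ}\ [{\bf a}^+{\bf k}]
\end{array}
\end{equation}

In a word of $n$ letters, ignore the neutral letters and match the signs as
parentheses, with $+$ opening and $-$ closing. The unmatched signs are called
\emph{free}. They read $-\cdots-+\cdots+$ from left to right. Suppose there
are $d\ge0$ of them. For $0\le t\le d$, let $w_t$ be the word obtained by
overwriting them with $d-t$ minus signs followed by $t$ plus signs. This does
not alter the matching, since no free sign lies inside a matched pair and no
free $+$ precedes a free $-$. We call $(w_0,\ldots,w_d)$ a \emph{string}.
Every word belongs to exactly one string, and
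\begin{equation}\label{wt}
(\text{number of $-$ in }w_t)-(\text{number of $+$ in }w_t)=d-2t.
\end{equation}

\begin{example}
The words
\[
w_0={-}{+}{\bullet}{-}{-},\qquad
w_1={-}{+}{\bullet}{-}{+},\qquad
w_2={+}{+}{\bullet}{-}{+}
\]
form a string with $d=2$. The first and the last letters are free.
\end{example}

\begin{lemma}\label{le:string}
Let $(w_0,\ldots,w_d)$ be a string, and fix $1\le p<n$ and $u\ge0$. Apply the
double vertex, with Fock state $|u\rangle$, to the letters $p,p+1$ of each
$w_t$. Then the new Fock state is independent of $t$, and the new words, in
the same order, form a string.
\end{lemma}

\begin{proof}
All the $w_t$ have the same neutral letters and the same matched signs, and
an adjacent ${+}{-}$ is always a matched pair. So the letters $p,p+1$ have
the same type in (\ref{table}) for all $t$.

In type I, a sign either stays or moves past a neutral letter. Neither this
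choice nor the new Fock state depends on the value of the sign. In type II,
nothing changes. In type III, the input is the same for all $t$, and hence so
are the output and the new Fock state. Input and output are each a neutral
pair or a matched pair ${+}{-}$, so the free signs are unaffected.
\end{proof}

\section{$n$-species TASEP and its steady state}\label{sec:t}

\subsection{$n$-TASEP}

The Markov matrix acts on $(\C^{n+1})^{\otimes L}$ by
\[
H=\sum_{k\in\Z_L}h_{k,k+1},\qquad
h|\alpha,\beta\rangle=
\begin{cases}
|\beta,\alpha\rangle-|\alpha,\beta\rangle&(\alpha>\beta),\\
0&(\alpha\le\beta),
\end{cases}
\]
where $h_{k,k+1}$ is $h$ applied at the sites $k,k+1$. It preserves the span
of the sector $S({\bf m})$, ${\bf m}=(m_0,\ldots,m_n)$, which consists of the
configurations containing each $i$ exactly $m_i$ times. As in \cite{KMO1} we
assume that all $m_i\ge1$. Other sectors reduce to these by renaming the
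species.

From any configuration, the weakly increasing one can be reached by
exchanging adjacent descents. The chain on $S({\bf m})$ therefore has a
single closed class, and the kernel of $H$ in the sector is one-dimensional.
A nonzero vector in it is called the \emph{steady state}.

\subsection{Summation along a string}

We regard letters as vectors in $\Z^2$, and order vectors componentwise.

\begin{lemma}\label{le:sum}
For $1\le j\le n$ let $(w^j_0,\ldots,w^j_d)$ be a string, with $d$
independent of $j$, and let $\kappa^j_t$ be the last letter of $w^j_t$.
Suppose that $\kappa^1_t\le\cdots\le\kappa^n_t$ for every $t$, and put
$(\alpha_t,\beta_t)=\kappa^1_t+\cdots+\kappa^n_t$. Then
\begin{equation}\label{sum}
\sum_{t=0}^d h|\alpha_t,\beta_t\rangle
=\sum_{t=0}^d(d-2t)\,|\alpha_t,\beta_t\rangle .
\end{equation}
\end{lemma}

\begin{proof}
A plus sign at the end of a word is free. So for each $j$ there are two
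possibilities. Either $\kappa^j_t$ is not free, and then it is independent of
$t$ and differs from $+$. Or it is the last free sign, and then it is $-$ for
$t=0$ and $+$ for $t\ge1$.

If no last letter is free, then $(\alpha_t,\beta_t)$ is independent of $t$
and $\alpha_t\le\beta_t$. Both sides of (\ref{sum}) vanish.

Otherwise $d\ge1$ and some $\kappa^j_1$ is $+$. Since $+$ and $-$ are
incomparable, no $\kappa^j_1$ is $-$. Thus every last letter is neutral or
free. It follows that $(\alpha_t,\beta_t)$ is a fixed pair $(\alpha,\beta)$
with $\alpha>\beta$ for $t\ge1$, and is $(\beta,\alpha)$ for $t=0$. Both
sides of (\ref{sum}) equal $d\,(|\beta,\alpha\rangle-|\alpha,\beta\rangle)$.
\end{proof}

\subsection{Projections from multiline states}

Put $l_j=m_{n+1-j}+\cdots+m_n$, so that $0<l_1<\cdots<l_n<L$, and let
\[
\BB=B^{l_1}\otimes\cdots\otimes B^{l_n}.
\]
A \emph{multiline state}
${\bf s}={\bf b}_1\otimes\cdots\otimes{\bf b}_n\in\BB$ is an $n\times L$
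binary array with rows ${\bf b}_j$. Let $R_p$ denote $R$ acting on the rows
$p,p+1$ of an array. It is applied only when row $p$ has fewer dots than row
$p+1$.

We call a family of maps $f_j:\BB\to B^{l_j}$ $(1\le j\le n)$
\emph{admissible} if
\begin{itemize}
\item[(a)] $f_j({\bf s})$ is the last row of the array obtained from
${\bf s}$ by a sequence of $R_p$'s, possibly empty, depending only on $j$;
\item[(b)] $f_1({\bf s})\le\cdots\le f_n({\bf s})$ for all ${\bf s}$.
\end{itemize}
In this case we put $f({\bf s})=f_1({\bf s})+\cdots+f_n({\bf s})$. By (b),
$f_j({\bf s})$ marks the sites where $f({\bf s})$ is at least $n+1-j$. Hence
$f({\bf s})\in S({\bf m})$.

\begin{proposition}\label{pr:key}
For every admissible family, $\sum_{{\bf s}\in\BB}|f({\bf s})\rangle$ is the
steady state. Moreover $\#f^{-1}(\sig)$ is the same for all admissible
families.
\end{proposition}

\begin{proof}
Fix $k\in\Z_L$. The columns $k,k+1$ of an array form a word of $n$ letters.
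Call a sequence of arrays $({\bf s}_0,\ldots,{\bf s}_d)$ a \emph{$k$-string}
if they agree outside these columns and their words form a string. Changing a
sign preserves the row sums, so $\BB$ is a disjoint union of $k$-strings.

We claim that $R_p$ sends $k$-strings to $k$-strings. Let $u$ be the value
entering site $k+1$ in the periodic run for the rows $p,p+1$ of ${\bf s}_0$.
Start a run for each ${\bf s}_t$ at site $k+1$ with this $u$. By Lemma
\ref{le:string}, after the sites $k+1$ and $k$ the Fock state is independent
of $t$ and the new words form a string. The remaining inputs are independent
of $t$, and hence so is the rest of the run. In particular all these runs are
periodic, so they compute $R_p{\bf s}_t$. This proves the claim.

By (a), $f({\bf s}_t)$ is now independent of $t$ outside the sites $k,k+1$.
By (a) and (b), its values at these two sites are as in Lemma \ref{le:sum}.
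Let $c_k({\bf s})$ be the number of dots in column $k$ of ${\bf s}$. Then
$c_{k+1}({\bf s}_t)-c_k({\bf s}_t)=d-2t$ by (\ref{wt}). Adding (\ref{sum})
over all $k$-strings gives
\begin{equation}\label{tel}
h_{k,k+1}\sum_{{\bf s}\in\BB}|f({\bf s})\rangle
=\sum_{{\bf s}\in\BB}\bigl(c_{k+1}({\bf s})-c_k({\bf s})\bigr)
|f({\bf s})\rangle .
\end{equation}
The right side sums to zero over $k\in\Z_L$, which proves the first
assertion. The second follows because the steady state is unique up to a
scalar and $\sum_{\sig}\#f^{-1}(\sig)=\#\BB$ for every family.
\end{proof}

\subsection{Ferrari--Martin algorithm}

Put $C_j=R_{n-1}\cdots R_{j+1}R_j$ for $j<n$ and $C_n=\mathrm{id}$. Following
\cite{KMO1}, define
\[
\pi_j({\bf s})=\text{the last row of }C_j{\bf s},\qquad
\pi=\pi_1+\cdots+\pi_n,\qquad
\mathbb{P}(\sig)=\#\pi^{-1}(\sig).
\]
In the present conventions the algorithm of \cite{FM} runs as follows. Label
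the dots of ${\bf b}_1$ by $n$. For $r=1,\ldots,n-1$, join the dots of
${\bf b}_r$ to those of ${\bf b}_{r+1}$ by the NY-rule, taking higher labels
first. Pass the labels along the lines, and label the other dots of
${\bf b}_{r+1}$ by $n-r$. The result is the labeled row ${\bf b}_n$, with $0$
at its empty sites.

Fix $j$. For $r\ge j$ let ${\bf d}_r$ consist of the dots of ${\bf b}_r$ with
label at least $n+1-j$. Then ${\bf d}_j={\bf b}_j$. The dots of ${\bf d}_r$
are joined first, so by Section \ref{ss:R} the second component of
$R({\bf d}_r\otimes{\bf b}_{r+1})$ is ${\bf d}_{r+1}$. Hence
${\bf d}_n=\pi_j({\bf s})$. This shows that
$\pi_1({\bf s})\le\cdots\le\pi_n({\bf s})$ and that the algorithm returns
$\pi({\bf s})$. Thus $(\pi_j)$ is admissible, and Proposition \ref{pr:key}
proves the theorem of Ferrari and Martin:
$\sum_{\sig}\mathbb{P}(\sig)|\sig\rangle$ is the steady state.

\section{Matrix product formula}\label{sec:m}

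\subsection{Corner transfer matrix}\label{ss:ctm}

Take $n$ lines entering from the left, numbered $1,\ldots,n$ from the top.
Line $r$ crosses the vertical lines $1,\ldots,n-r$, counted from the left.
It then turns upward and becomes the vertical line $n+1-r$. The vertices are
thus $(r,c)$ with $r,c\ge1$ and $r+c\le n$. Let $x_r$ be the state on the
incoming edge of line $r$, and $\kappa^r$ the state on the edge that turns.
For $n=3$ the picture is
\[
\begin{picture}(110,66)(-20,-6)
\put(0,40){\line(1,0){60}}\put(60,40){\vector(0,1){15}}
\put(0,20){\line(1,0){40}}\put(40,20){\vector(0,1){35}}
\put(0,0){\line(1,0){20}}\put(20,0){\vector(0,1){55}}
\put(-14,38){$x_1$}\put(-14,18){$x_2$}\put(-14,-2){$x_3$}
\put(64,36){$\kappa^1$}\put(44,16){$\kappa^2$}\put(24,-4){$\kappa^3$}
\end{picture}
\]
Each vertex has its own copy of $F$, and the weight of a configuration is the
tensor product of the vertex weights (\ref{5v}). For $0\le i\le n$, the
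operator $X_i$ on $F^{\otimes n(n-1)/2}$ is the sum of the weights of all
configurations with
\[
(\kappa^1,\ldots,\kappa^n)=
(\underbrace{0,\ldots,0}_{n-i},\underbrace{1,\ldots,1}_{i}).
\]
The left and top boundaries are summed over freely. This is the operator of
\cite[Sec.~4.2]{KMO1}.

\begin{theorem}\label{th:main}
Let all $m_i\ge1$. For every $\sig\in S({\bf m})$ the trace
$\Tr(X_{\sigma_1}\cdots X_{\sigma_L})$ is finite and equals
$\mathbb{P}(\sig)=\#\pi^{-1}(\sig)$. These numbers form the steady state of
the $n$-TASEP. Their sum is $\prod_{j=1}^n\binom{L}{l_j}$, and
$\mathbb{P}(\sig)=1$ if $\sigma_1\ge\cdots\ge\sigma_L$.
\end{theorem}

\begin{example}
For $n=2$ one has $X_0=1+{\bf a}^+$, $X_1={\bf k}$ and $X_2=1+{\bf a}^-$.
Thus $\Tr(X_0X_1X_2)=2$ and $\Tr(X_0X_2X_1)=1$. With their cyclic shifts
these add up to $9=\binom31\binom32$.
\end{example}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:proof}

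Fix $x=(x_1,\ldots,x_n)$ and a basis vector $|{\bf u}\rangle$ of
$F^{\otimes n(n-1)/2}$. Visit the rows of the triangle from bottom to top,
and each row from left to right. By (\ref{rule}), exactly one configuration
with the left boundary $x$ does not annihilate $|{\bf u}\rangle$, and it
sends $|{\bf u}\rangle$ to a basis vector.

This sweep is a sequence of operations on $x$, in which the vertex $(r,c)$
acts as $ij\to ba$ on the places $r+c-1$ and $r+c$. When row $r$ is finished,
the sequence consists of $x_1,\ldots,x_{r-1}$ followed by the states on the
vertical lines $1,\ldots,n+1-r$ just above that row. Its last entry is
therefore $\kappa^r$. Moreover
\begin{equation}\label{mono}
\kappa^1\le\cdots\le\kappa^n,
\end{equation}
because $\kappa^r$ and $\kappa^{r+1}$ are the right and bottom edges of the
vertex $(r,n-r)$, and $a\le j$ in (\ref{rule}). So the configuration
contributes to $X_i|{\bf u}\rangle$ exactly when
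$i=\kappa^1+\cdots+\kappa^n$.

Consequently $\Tr(X_{\sigma_1}\cdots X_{\sigma_L})$ counts the pairs
$({\bf s},{\bf u})$, with ${\bf s}$ an $n\times L$ binary array, that have
the following property. When the columns $L,\ldots,1$ of ${\bf s}$ are fed
into the triangle starting from $|{\bf u}\rangle$, the sums at the turns are
$\sigma_L,\ldots,\sigma_1$ and the final state is $|{\bf u}\rangle$. Each
edge now carries an element of $\{0,1\}^L$, and the last condition says that
the run at every vertex is periodic.

For such a pair, Lemma \ref{le:per}(i) shows that the number of dots is
constant along each line. At the turn of line $r$ it is
$\#\{k\mid\sigma_k\ge n+1-r\}=l_r$. Hence ${\bf s}\in\BB$. Conversely, take
any ${\bf s}\in\BB$ and visit the vertices in the above order. At $(r,c)$ the
left edge has $l_r$ dots and the bottom edge has $l_{n+1-c}>l_r$ dots. By
Lemma \ref{le:per}(ii) there is exactly one periodic run, and the vertex acts
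as $R_{r+c-1}$. So ${\bf s}$ determines a unique ${\bf u}$ for which all runs
are periodic, and the turn of line $r$ carries
\[
\rho_r({\bf s})=\text{the last row of }C_rC_{r+1}\cdots C_n{\bf s}
\;\in B^{l_r}.
\]
The family $(\rho_r)$ is admissible by (\ref{mono}). With
$\rho=\rho_1+\cdots+\rho_n$, Proposition \ref{pr:key} gives
\[
\Tr(X_{\sigma_1}\cdots X_{\sigma_L})=\#\rho^{-1}(\sig)=\#\pi^{-1}(\sig),
\]
and shows that these numbers form the steady state. Their sum is
$\#\BB=\prod_j\binom{L}{l_j}$.

Finally let $\sigma_1\ge\cdots\ge\sigma_L$. The turn of line $r$ then carries
${\bf e}_{\le l_r}$, where ${\bf e}_{\le l}$ has its dots at the sites
$1,\ldots,l$. Suppose that a vertex has ${\bf a}={\bf e}_{\le l}$ and
${\bf j}={\bf e}_{\le l'}$ with $l<l'$. By (\ref{5v}), a nonzero product of
its $L$ weights has the form $({\bf a}^-)^y{\bf k}^{l'-l}({\bf a}^+)^z$, and
(\ref{rel}) forces $y=z=0$. This means ${\bf i}={\bf a}$ and
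${\bf b}={\bf j}$, and the trace at the vertex is $\Tr\,{\bf k}=1$. Applying
this to the rows from bottom to top, each from right to left, leaves a single
configuration, of weight $1$. \qed

\section{Discussion}\label{sec:d}

\subsection{Summary}

Formula (\ref{main}) follows from the table (\ref{table}), the identity
(\ref{sum}) and the uniqueness of the periodic run. In \cite{KMO1} the
Yang--Baxter equation serves to show that $\rho=\pi$ as maps. We neither use
nor reprove that equality. The formula requires only that their fibers have
equal sizes, which Proposition \ref{pr:key} provides.

\subsection{Hat relation}

The same two lemmas give the operator identity announced in
\cite[Sec.~5.3]{KMO1} and first proved in \cite{KMO2}. Define $\hat X_i$ like
$X_i$, but multiply the weight of each configuration by the number of $1$'s
on its top boundary. Since $i+j=a+b$ at every vertex, this number is
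$x_1+\cdots+x_n$. Write
$h|\gamma,\delta\rangle=\sum_{\alpha,\beta}
h^{\alpha,\beta}_{\gamma,\delta}|\alpha,\beta\rangle$.

\begin{theorem}\label{th:hat}
For $0\le\alpha,\beta\le n$,
\[
\sum_{\gamma,\delta}h^{\alpha,\beta}_{\gamma,\delta}X_\gamma X_\delta
=X_\alpha\hat X_\beta-\hat X_\alpha X_\beta .
\]
\end{theorem}

\begin{proof}
Apply both sides to a basis vector $|{\bf u}\rangle$. A product of two layers
is a triangle of double vertices, and its left boundary is a word $w$ of $n$
letters. As in Section \ref{ss:proof}, $w$ determines a final state
$|{\bf u}'\rangle$ and letters at the turns. It contributes
$|{\bf u}'\rangle$ to $X_\gamma X_\delta|{\bf u}\rangle$, where
$(\gamma,\delta)$ is the sum of those letters.

Let $w$ run through a string $(w_0,\ldots,w_d)$. By Lemma \ref{le:string},
applied at each vertex, $|{\bf u}'\rangle$ is independent of $t$ and the
letters at the turns are last letters of strings with the same $d$. They
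satisfy (\ref{mono}) in both layers, so Lemma \ref{le:sum} applies to their
sums $(\alpha_t,\beta_t)$. The string contributes
\[
\sum_t h^{\alpha,\beta}_{\alpha_t,\beta_t}\,|{\bf u}'\rangle
\qquad\text{and}\qquad
\sum_{t:\,(\alpha_t,\beta_t)=(\alpha,\beta)}(d-2t)\,|{\bf u}'\rangle
\]
to the left and right sides respectively, the latter by (\ref{wt}). These are
equal, as one sees by taking the coefficient of $|\alpha,\beta\rangle$ in
(\ref{sum}). Summing over all strings completes the proof.
\end{proof}

\end{document}
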